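\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
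\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\title[Lifting Speh representations]{A short proof of the level zero lifting theorem for Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Speh representations, Level zero representations, Gamma factors}
\subjclass[2020]{11F70, 20C33, 22E50}

\begin{document}

\begin{abstract}
Zelingher proved that the Speh representation of a cuspidal representation of $\GL_k(\FF_q)$ lifts to the Speh representation of a corresponding level zero supercuspidal representation, compatibly with the standard intertwining operator. We give a short proof of this theorem, including its explicit constant. We also shorten the proofs of its applications to $(k,c)$ Whittaker models and Ginzburg--Kaplan gamma factors, and remove root exchange from them.
\end{abstract}

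\maketitle

\section{Introduction}

Speh representations are the building blocks of the discrete automorphic spectrum of $\GL_n$ \cite{Jac, MW}. Their local versions carry a unique generalized Whittaker functional \cite{CFGK}, and through it they enter integral representations of tensor product $L$-functions \cite{CFK22, CFK24, Gin, Kap}. A parallel theory over finite fields was developed in \cite{Car, CZ}. In \cite{Z}, Zelingher connected the two theories by means of level zero representations. The four theorems below are his. Our purpose is to give simpler proofs.

Let $F$ be a non-archimedean local field with ring of integers $\oo$, maximal ideal $\pp$, uniformizer $\varpi$ and residue field $\FF$ of size $q$. Write $\nu$ for reduction modulo $\pp$. Let $\tau$ be an irreducible cuspidal representation of $\GL_k(\FF)$, and let $\TT$ be a level zero supercuspidal representation of $\GL_k(F)$ constructed from it. For $z\in\mathbb{C}^c$ there is a natural lift $\LL^z$ from $\tau^{\circ c}=\tau\circ\dots\circ\tau$ to
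$$\TT^z=\abs{\det}^{z_1}\TT\times\dots\times\abs{\det}^{z_c}\TT.$$
Put $\rho=\left(\frac{c-1}{2},\frac{c-3}{2},\dots,-\frac{c-1}{2}\right)$. The Speh representation $\Delta(\TT,c)$ is the image of the standard intertwining operator $M^\rho\colon\TT^\rho\to\TT^{-\rho}$. The Speh representation $\Delta(\tau,c)$ is the constituent of $\tau^{\circ c}$ of least dimension, and $\pr$ denotes the projection onto it. Section \ref{sec:speh} gives the precise definitions and proves the main theorem.

\begin{theorem}\label{thm:main}
Let $P_c(X)=\prod_{j=1}^c\frac{X^j-1}{X-1}$ and $M^*=\omega_\tau(-1)^{\binom c2}P_c(q^k)^{-1}M^\rho$. Then the diagram
$$\begin{tikzcd}[column sep=large]
\tau^{\circ c}\arrow[r,"\pr"]\arrow[d,"\LL^{\rho}"'] & \Delta(\tau,c)\arrow[d,"\LL^{-\rho}"]\\
\TT^{\rho}\arrow[r,"M^*"] & \TT^{-\rho}
\end{tikzcd}$$
commutes. In particular, $\LL f:=\LL^{-\rho}f$ lies in $\Delta(\TT,c)$ for every $f\in\Delta(\tau,c)$.
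\end{theorem}

As in \cite{Z}, we factor $M^\rho$ into simple reflections. The proof in \cite{Z} computes each rank one integral as a function on $\GL_k(F)^c$. This takes Cartan decompositions of the integration variable and of the argument, and a cancellation over double cosets. The resulting product is then identified with $\pr$ by a Hecke algebra identity from \cite{GNP}. We avoid all of these steps.
\begin{itemize}
\item The lifts are exactly the vectors fixed by $I+\Mat_{kc}(\pp)$. So an intertwining operator sends lifts to lifts, and it suffices to compute one value.
\item For that value, the support of the integrand can be read from the bottom rows of a single matrix. What remains is a geometric series.
\item Any simple reflection can be applied last. This forces the image into $\Delta(\tau,c)$, so the product never has to be expanded.
\end{itemize}
The first fact is standard in the theory of level zero types \cite{MP, SchZ}. The rank one formula that we obtain is the one found in \cite{Z}. For $k=1$ and trivial $\tau$ it is Casselman's \cite{Cas}, and the last step is the familiar way of recognizing a spherical vector in his setting.

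The remaining results are applications. In them $k\ge2$, as is implicit in \cite{Z}, and $\psi$ is a character of $F$ with conductor $\pp$. For $f\in\Delta(\tau,c)$, let $W$ and $\LL W$ be the $(k,c)$ $\psi$-Whittaker functions of $f$ and $\LL f$, normalized as in Section \ref{sec:whittaker}.

\begin{theorem}\label{thm:whittaker}
Let $t=\diag(\varpi^{i_1},\dots,\varpi^{i_c})$ and $g=\diag(t,I_{(k-1)c})$.
\begin{enumerate}
\item $\LL W(k_0)=W(\nu(k_0))$ for all $k_0\in\GL_{kc}(\oo)$.
\item $\LL W(g)=0$ if some $i_j$ is negative. If $c<k$, then $\LL W(g)=0$ unless $t=I_c$.
\item If $c=k$ and $t\neq I_c$, then $\LL W(g)=0$ unless $t=\varpi^mI_c$ with $m\ge1$. In that case
$$\LL W(g)=\omega_\TT(\varpi)^m\,q^{-(m+1)(c-1)\binom c2}\pair{f(I)}{S_0},$$
where $f$ is viewed in $\tau\circ\Delta(\tau,c-1)$ and $S_0$ is the functional \eqref{eq:S0}.
\end{enumerate}
\end{theorem}

In \cite{Z}, part (1) is proved by root exchange, and part (3) by further root exchanges and nested Cartan decompositions. We show instead that the integrands vanish pointwise outside a compact set, by comparing determinants.

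Now let $\pi$ be an irreducible cuspidal representation of $\GL_c(\FF)$, and let $\Pi$ be a level zero supercuspidal representation constructed from it. The notation of the next two theorems is recalled in Section \ref{sec:gamma}.

\begin{theorem}\label{thm:gamma}\leavevmode
\begin{enumerate}
\item If $\pi\ncong\tau^\vee$, then $\gamma^{\GK}(s,\Pi\times\TT,\psi)=\gamma^{\GK}(\pi\times\tau,\psi)$.
\item If $\pi\cong\tau^\vee$, then $\gamma^{\GK}(\pi\times\tau,\psi)=-\omega_\tau(-1)^{c-1}q^{-c/2}$.
\item In both cases, $\gamma^{\GK}(\pi\times\tau,\psi)=\varepsilon_0(\pi\times\tau,\psi)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:modified}
Let $\pi=\tau^\vee$, $v\in\tau^\vee$ and $v^\vee\in\tau$. With $S$ as in \eqref{eq:S},
$$\pair{\ZZ^*(W)v}{v^\vee}=\Gamma^{\GK}(\pi\times\tau,\psi)\pair{\ZZ(W)v}{v^\vee}+q^{-c^2/2}\pair{v\otimes v^\vee\otimes f(I)}{S}.$$
\end{theorem}

Both theorems come from letting $\re s\to-\infty$ in the local functional equation. This builds on the comparison of constant terms in \cite{Z}, and makes the formula given there for $\LL W(\diag(I,t))$ unnecessary. Parts (2) and (3) of Theorem \ref{thm:gamma}, and through them the constant $q^{-c^2/2}$ above, use the same outside input as \cite{Z}: the local Ginzburg--Kaplan factor equals the factor of \cite{JPSS}. We do not reprove this equality, and nothing else here depends on it. Related comparisons for other integrals appear in \cite{Ye, YZ20, GZ}.

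\subsection{Notation}
Put $Q=q^k$, $K_n=\GL_n(\oo)$ and $K_n^+=I_n+\Mat_n(\pp)$. We drop $n$ when it is clear. The standard parabolic subgroup of type $(n_1,\dots,n_r)$ is $P_{(n_1,\dots,n_r)}$, and its unipotent radical is $N_{(n_1,\dots,n_r)}$. Parabolic induction is written $\circ$ over $\FF$ and $\times$ over $F$. The latter is normalized, with $\delta_{P_{(n_1,n_2)}}(\diag(A,D))=\abs{\det A}^{n_2}\abs{\det D}^{-n_1}$. The central character of $\sigma$ is $\omega_\sigma$.

An $r\times n$ matrix over $F$ is \emph{primitive} if it is integral and its reduction has rank $r$. Any set of rows of an element of $K_n$ is primitive. A primitive matrix $B$ has an integral right inverse, so $AB$ is integral (respectively, primitive) if and only if $A$ is. We will often use the following observation: if $g=\left(\begin{smallmatrix}A&*\\&D\end{smallmatrix}\right)k_0$ with $k_0\in K$, then the bottom rows of $g$ are $D$ times a primitive matrix.

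\section{Speh representations}\label{sec:speh}

In this section we recall both kinds of Speh representations and prove Theorem \ref{thm:main}.

\subsection{Speh representations over finite fields}
For $1\le i<c$ and a $k\times k$ matrix $X$, put
$$m_i(X)=\diag\left(I_{(i-1)k},\begin{pmatrix}0&I_k\\I_k&X\end{pmatrix},I_{(c-i-1)k}\right).$$
The transposition $s_i=(i,i+1)$ acts on $c$-fold tensor products by exchanging two factors. Define endomorphisms of the representation $\tau^{\circ c}$ by
$$(H_if)(g)=\omega_\tau(-1)\,q^{-\binom k2}\,s_i\sum_{X\in\Mat_k(\FF)}f(m_i(X)g).$$
By \cite[Theorem 5.1]{How}, they satisfy the braid relations and
\begin{equation}\label{eq:quadratic}
(H_i-Q)(H_i+1)=0.
\end{equation}
The representation $\Delta(\tau,c)$ occurs once in $\tau^{\circ c}$, and $\pr$ is the idempotent of this Hecke algebra attached to the character $H_i\mapsto Q$ \cite[Proposition 4.2]{SZ}. In other words,
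\begin{equation}\label{eq:eigenspace}
\Delta(\tau,c)=\{f\in\tau^{\circ c}\mid H_if=Qf\text{ for all }i\}.
\end{equation}

\subsection{Relation to level zero representations}

\subsubsection{Lifts}
The representation $\TT$ is compactly induced from the representation $xk_0\mapsto\omega_\TT(x)\tau(\nu(k_0))$ of $F^\times K_k$. For $v\in\tau$, let $\LL v\in\TT$ be the function supported on $F^\times K_k$ with value $v$ at the identity. Taking tensor products gives $\LL\colon\tau^{\otimes c}\to\TT^{\otimes c}$. Elements of $\TT^{\otimes c}$ are functions on $\GL_k(F)^c$, and we write $\ev\colon\TT^{\otimes c}\to\tau^{\otimes c}$ for evaluation at the identity.

For $f\in\tau^{\circ c}$, the lift $\LL^zf\in\TT^z$ is determined by
$$(\LL^zf)(k_0)=\LL\big(f(\nu(k_0))\big),\qquad k_0\in K_{kc}.$$
The map $\LL^z$ is injective and $K_{kc}$-equivariant, so lifts are fixed by $K_{kc}^+$. The converse is well known, and we include its proof.

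\begin{lemma}\label{lem:fixed}
Every $\Phi\in\TT^z$ fixed by $K_{kc}^+$ equals $\LL^zf$, where $f(\nu(k_0))=\ev\Phi(k_0)$.
\end{lemma}

\begin{proof}
First let $\varphi\in\TT$ be fixed by $K_k^+$. An element outside $F^\times K_k$ has the form $k_1ak_2$ with $k_1,k_2\in K_k$ and $a=\diag(\varpi^{n_1},\dots,\varpi^{n_k})$, where $n_1\le\dots\le n_k$ and $n_r<n_{r+1}$ for some $r$. For $u\in N_{(r,k-r)}(\oo)$ we have $a^{-1}ua\in K_k^+$. Since $K_k^+$ is normal in $K_k$,
$$\tau(\nu(u))\varphi(ak_2)=\varphi(uak_2)=\varphi(ak_2).$$
As $\tau$ is cuspidal, $\varphi(ak_2)=0$. Hence $\varphi$ is supported on $F^\times K_k$, that is, $\varphi=\LL(\varphi(I))$.

For $\Phi$ as in the statement, each $\Phi(k_0)$ is fixed by $(K_k^+)^c$, and therefore equals $\LL(\ev\Phi(k_0))$. The function $f$ inherits from $\Phi$ the transformation law under $P_{(k^c)}(\FF)$.
\end{proof}

\subsubsection{Simple reflection intertwining operators}
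As in \cite{Z}, give $\Mat_k(\pp)$ volume $q^{-\binom k2}$, and give $N_{(k^c)}(F)$ the product measure. Let $w_0$ be the longest permutation of $c$ letters, viewed also as a matrix of $k\times k$ blocks. For $\Phi\in\TT^z$ put
$$M_i^z\Phi(g)=s_i\int_{\Mat_k(F)}\Phi(m_i(X)g)\dd X,\qquad M^z\Phi(g)=w_0\int_{N_{(k^c)}(F)}\Phi(w_0ug)\dd u.$$
These integrals converge absolutely for $\re z_i>\re z_{i+1}$ and for $\re z_1>\dots>\re z_c$, respectively. They define intertwining operators into $\TT^{s_iz}$ and $\TT^{w_0z}$, which continue meromorphically in $z$. For any reduced expression of $w_0$, the operator $M^z$ is the corresponding composition of the $M_i$. See \cite[Section IV]{Wal} for these standard facts.

\begin{lemma}\label{lem:rank-one}
Put $\beta(x)=\dfrac{Q-1}{Q^x-1}$. For $f\in\tau^{\circ c}$ and $\re z_i>\re z_{i+1}$,
$$M_i^z\LL^zf=\omega_\tau(-1)\,\LL^{s_iz}\big(H_if+\beta(z_i-z_{i+1})f\big).$$
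\end{lemma}

\begin{proof}
Both sides are fixed by $K^+$ and depend $K$-equivariantly on $f$. By Lemma \ref{lem:fixed}, it suffices to evaluate both at $I$ and apply $\ev$. Only the blocks $i$ and $i+1$ take part, so we write the computation for $c=2$. We must integrate
$$\varphi(X)=\ev\big((\LL^zf)(m_1(X))\big).$$

Write $m_1(X)=\left(\begin{smallmatrix}A&*\\&D\end{smallmatrix}\right)k_0$ with $k_0\in K$. Then $\varphi(X)$ is a multiple of the value of $\LL(f(\nu(k_0)))$ at $(A,D)$. So it vanishes unless $D\in\varpi^{-j}K_k$ for some $j\in\mathbb{Z}$. In that case the bottom rows show that $\varpi^j(I_k,X)$ is primitive. Thus either $j=0$ and $X$ is integral, or $j\ge1$ and $X\in\varpi^{-j}K_k$.

The integral matrices $X$ contribute
$$q^{-\binom k2}\,s_1\sum_{X\in\Mat_k(\FF)}f(m_1(X))=\omega_\tau(-1)(H_1f)(I).$$
For $X=\varpi^{-j}x$ with $j\ge1$ and $x\in K_k$, we have
$$m_1(X)=\begin{pmatrix}-X^{-1}&I_k\\&X\end{pmatrix}\begin{pmatrix}I_k&\\X^{-1}&I_k\end{pmatrix},$$
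and the second factor is in $K^+$. The central characters of the two blocks cancel, so
$$\varphi(X)=\abs{\det X}^{-k-(z_1-z_2)}\big(\tau(-\nu(x)^{-1})\otimes\tau(\nu(x))\big)f(I).$$
Here $\abs{\det X}=Q^j$ and $\mathrm{d}X=\abs{\det X}^k\dd x$. By Schur orthogonality \eqref{eq:schur}, the set $\varpi^{-j}K_k$ therefore contributes
$$Q^{-j(z_1-z_2)}q^{-\binom k2}\,s_1\sum_{x\in\GL_k(\FF)}\big(\tau(-x^{-1})\otimes\tau(x)\big)f(I)=\omega_\tau(-1)(Q-1)Q^{-j(z_1-z_2)}f(I).$$
The sum over $j\ge1$ is $\omega_\tau(-1)\beta(z_1-z_2)f(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A reduced expression of $w_0$ reverses $(\rho_1,\dots,\rho_c)$ by adjacent exchanges. Each pair $\rho_a,\rho_b$ with $a<b$ is exchanged exactly once, and $\rho_a-\rho_b=b-a$. So Lemma \ref{lem:rank-one} gives
$$M^\rho\LL^\rho f=\omega_\tau(-1)^{\binom c2}\LL^{-\rho}(\Theta f),$$
where $\Theta$ is a product with one factor of the form $H_i+\beta(b-a)$ for each pair $a<b$. Since $\LL^{-\rho}$ is injective, $\Theta$ does not depend on the reduced expression.

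Given $i$, choose an expression in which $s_i$ is applied last. This last step exchanges $\rho_{c-i}$ and $\rho_{c-i+1}$, so the leftmost factor of $\Theta$ is $H_i+\beta(1)=H_i+1$. By \eqref{eq:quadratic}, $H_i\Theta=Q\Theta$. This holds for all $i$, so $\Theta$ maps into $\Delta(\tau,c)$ by \eqref{eq:eigenspace}. As $\Delta(\tau,c)$ has multiplicity one, $\Theta$ kills all other constituents of $\tau^{\circ c}$. On $\Delta(\tau,c)$ it acts by
$$\prod_{a<b}\big(Q+\beta(b-a)\big)=\prod_{b=2}^c\prod_{a=1}^{b-1}\frac{Q^{b-a+1}-1}{Q^{b-a}-1}=\prod_{b=2}^c\frac{Q^b-1}{Q-1}=P_c(Q).$$
Hence $\Theta=P_c(Q)\pr$.
\end{proof}

\begin{remark}
The same argument, continued meromorphically to $z=-\rho$, treats Steinberg representations. There $\beta(-1)=-Q$, so the product maps into the common $(-1)$-eigenspace of the $H_i$, which is $\mathrm{St}(\tau,c)$. It acts on this space by $\prod_{a<b}(-1+\beta(a-b))=(-1)^{\binom c2}P_c(Q)$.
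\end{remark}

\section{$(k,c)$ Whittaker models of Speh representations}\label{sec:whittaker}

Here we prove Theorem \ref{thm:whittaker}. From now on $k\ge2$. The character $\psi$ is trivial on $\pp$ but not on $\oo$, and we view it also as a character of $\FF$.

\subsection{$(k,c)$ $\psi$-Whittaker functionals}
For $u\in N_{(c^k)}$ with blocks $X_1,\dots,X_{k-1}$ just above the diagonal, put $\psi(u)=\psi(\sum_i\tr X_i)$. Let $n_i(X)\in N_{(c^k)}$ have $X_i=X$ and all other off-diagonal blocks zero. Each of $\Delta(\TT,c)$ and $\Delta(\tau,c)$ has a non-zero $(N_{(c^k)},\psi)$-equivariant functional, unique up to a scalar \cite{CFGK, Car}. We denote these by $\ell_{\TT,c}$ and $\ell_{\tau,c}$, and normalize them as in \cite{Z}.

For $c=1$, fix $\ell_{\tau,1}$, write $U=N_{(1^k)}$, and set
\begin{equation}\label{eq:c=1}
\pair{\varphi}{\ell_{\TT,1}}=\sum_{u\in U(\oo)\backslash U(F)}\psi^{-1}(u)\pair{\varphi(u)}{\ell_{\tau,1}}.
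\end{equation}
For $c>1$, choose any splitting $c=c_1+c_2$. Induction in stages realizes $\Delta(\TT,c)$ in $\abs{\det}^{-c_2/2}\Delta(\TT,c_1)\times\abs{\det}^{c_1/2}\Delta(\TT,c_2)$, and $\Delta(\tau,c)$ in $\Delta(\tau,c_1)\circ\Delta(\tau,c_2)$. In these realizations $(\LL f)(k_0)=(\LL\otimes\LL)f(\nu(k_0))$ for $k_0\in K$.

Let $\YY$ be the group of matrices $y=\left(\begin{smallmatrix}I_{kc_1}&\\Y&I_{kc_2}\end{smallmatrix}\right)$, where $Y$ is a $k\times k$ array of $c_2\times c_1$ blocks that vanishes on and below the diagonal. Divide the standard basis into $k$ consecutive groups of $c$ vectors. Let $\kappa$ be the permutation matrix that moves the first $c_1$ vectors of every group to the front, and otherwise preserves the order. By \cite[Lemma 9]{CFGK} we may take
\begin{equation}\label{eq:recursion}
\pair{\Phi}{\ell_{\TT,c}}=\int_{\YY(F)}\pair{\Phi(y\kappa)}{\ell_{\TT,c_1}\otimes\ell_{\TT,c_2}}\dd y,
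\end{equation}
where $\YY(\oo)$ has volume $1$. The functional $\ell_{\tau,c}$ is defined with the same splittings, with the average over $\YY(\FF)$ in place of the integral.

For $f\in\Delta(\tau,c)$ put
$$W_f(g)=\pair{\Delta(\tau,c)(g)f}{\ell_{\tau,c}},\qquad \LL W_f(g)=\pair{\Delta(\TT,c)(g)\LL f}{\ell_{\TT,c}}.$$
Right translation of $\LL W_f$ by $k_0\in K$ amounts to translating $f$ by $\nu(k_0)$. By \cite[Lemma 12]{CFGK},
\begin{equation}\label{eq:diagonal}
\LL W(\diag(h,\dots,h)g)=\omega_\TT(\det h)\LL W(g),\qquad h\in\GL_c(F).
\end{equation}
For $c=1$, formula \eqref{eq:c=1} shows that $\LL W$ is supported on $F^\times U(F)K_k$.

Finally, we record the form of the integrand in \eqref{eq:recursion}. Put $\Psi(g)=\pair{(\LL f)(g)}{\ell_{\TT,c_1}\otimes\ell_{\TT,c_2}}$. If $g=\left(\begin{smallmatrix}A&*\\&D\end{smallmatrix}\right)k_0$ with $k_0\in K$, and $f(\nu(k_0))=\sum_jf_j'\otimes f_j''$, then
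\begin{equation}\label{eq:Psi}
\Psi(g)=\abs{\det A}^{\frac{(k-1)c_2}{2}}\abs{\det D}^{-\frac{(k-1)c_1}{2}}\sum_j\LL W_{f_j'}(A)\,\LL W_{f_j''}(D).
\end{equation}

\subsection{Lifts of Whittaker functions}
The next lemma is the block version of the usual support condition for unramified Whittaker functions \cite{Shi}. It replaces every use of root exchange.

\begin{lemma}\label{lem:support}
Let $g=u\diag(a_1,\dots,a_k)k_0$ with $u\in N_{(c^k)}(F)$, $a_i\in\GL_c(F)$ and $k_0\in K$. Suppose that $\LL W(g)\ne0$.
\begin{enumerate}
\item Each $a_{i+1}^{-1}a_i$ is integral. In particular $\abs{\det a_1}\le\dots\le\abs{\det a_k}$.
\item If the last $c$ rows of $g$ are primitive and $\abs{\det g}\ge1$, then $g\in N_{(c^k)}(F)K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u=k_0=I$ in (1). For $X\in\Mat_c(\pp)$,
$$\LL W(g)=\LL W(gn_i(X))=\psi\big(\tr(Xa_{i+1}^{-1}a_i)\big)\LL W(g),$$
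which gives (1). In (2), the condition on the rows means that $a_k\in K_c$. Then every $a_i$ is integral by (1), and $\abs{\det g}\ge1$ forces every $a_i$ into $K_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whittaker} (1)]
By equivariance it suffices to show $\pair{\LL f}{\ell_{\TT,c}}=\pair{f}{\ell_{\tau,c}}$. For $c=1$, only the trivial coset contributes to \eqref{eq:c=1}.

For $c>1$, suppose that $\Psi(y\kappa)\neq0$ and write $y=\left(\begin{smallmatrix}A&*\\&D\end{smallmatrix}\right)k_0$. By \eqref{eq:Psi}, some lifted Whittaker function is non-zero at $D$. The matrix $D^{-1}(Y,I)$ is primitive. Hence $D^{-1}$ is integral, and $\abs{\det D}\ge1$. The last $c_2$ rows of $(Y,I)$ are $(0,I_{c_2})$, so the last $c_2$ rows of $D$ are primitive. Lemma \ref{lem:support} (2) now gives $\abs{\det D}=1$. Thus $D\in K$, and $Y$ is integral.

So \eqref{eq:recursion} is an integral over $\YY(\oo)$. By induction on $c$, it equals the average that defines $\pair{f}{\ell_{\tau,c}}$.
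\end{proof}

The following argument is the one used in \cite{Z} for $c<k$. It applies equally to $c=k$.

\begin{proof}[Proof of Theorem \ref{thm:whittaker} (2) and of the vanishing in (3)]
If some $i_j$ is negative, apply Lemma \ref{lem:support} (1). Otherwise, using \eqref{eq:diagonal} with a permutation matrix and translating $f$, we may assume $i_1\ge\dots\ge i_c\ge i_{c+1}:=0$. In the cases claimed there is an $r\le c$ with $r<k$ and $i_r>i_{r+1}$.

For $u\in N_{(r,kc-r)}(\oo)$ we can write $gug^{-1}=n\diag(h,I)$, where $n\in N_{(c^k)}\cap K^+$ and $h\in K_c^+$ is unipotent. By \eqref{eq:diagonal},
$$\LL W(gu)=\LL W(\diag(h,I)g)=\LL W\big(g\diag(I_c,h^{-1},\dots,h^{-1})\big)=\LL W(g).$$
So $f\mapsto\LL W_f(g)$ is an $N_{(r,kc-r)}(\FF)$-invariant functional on $\Delta(\tau,c)$. The cuspidal support of $\Delta(\tau,c)$ is $\{\tau,\dots,\tau\}$ and $0<r<k$, so this functional is zero.
\end{proof}

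\subsubsection{The value for $k=c$}
Put $d=c-1$ and use the splitting $(c_1,c_2)=(1,d)$. Let $\YY'$ and $\kappa'$ be the analogs of $\YY$ and $\kappa$ for the same splitting, with $k$ replaced by $d$. Define a functional on $\tau\otimes\Delta(\tau,d)$ by
\begin{equation}\label{eq:S0}
\pair{v\otimes f'}{S_0}=\sum_{x\in\GL_d(\FF)}\sum_{y'\in\YY'(\FF)}W_v\big(\diag(1,-x^{-1})\big)\,W_{f'}\big(\diag(x,I_{d^2})\,y'\kappa'\big).
\end{equation}

\begin{proof}[Proof of the formula in Theorem \ref{thm:whittaker} (3)]
Let $\lambda=\varpi^m\in\pp$. By \eqref{eq:recursion}, the desired value is $\int_{\YY(F)}\Psi(g_y\kappa)\dd y$, where, in blocks of sizes $1,d,d,d^2$,
$$g_y=y\,\kappa\diag(\lambda I_c,I)\kappa^{-1}=\begin{pmatrix}\lambda&&&\\&I&&\\&Y_1&\lambda I&\\&Y'&&I\end{pmatrix}.$$
Here $Y_1$ runs over $\Mat_d(F)$, and $\left(\begin{smallmatrix}I&\\Y'&I\end{smallmatrix}\right)$ runs over $\YY'(F)$.

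Suppose that $\Psi(g_y\kappa)\ne0$ and write $g_y=\left(\begin{smallmatrix}A&*\\&D\end{smallmatrix}\right)k_0$. By \eqref{eq:Psi} and the support property for $c=1$, we may take $A\in\alpha U(F)$ with $\alpha\in F^\times$. The first column of $g_y^{-1}$ shows that $\abs{\alpha}=\abs{\lambda}$. Since $\det g_y=\lambda^c$, we get $\abs{\det D}=1$. The last $d$ rows of $g_y$ are $(0,I_d)$, so the last $d$ rows of $D$ are primitive. By Lemma \ref{lem:support} (2), we may take $D\in N_{(d^k)}(F)$.

Let $B$ consist of the bottom $cd$ rows of $g_y$, so that $D^{-1}B$ is primitive. Its last $d^2$ columns are those of $D^{-1}$, and the first $d$ columns of $D^{-1}$ are those of the identity. Hence the unipotent matrix $D^{-1}$ is integral, and $B$ is primitive. It follows that $Y'$ is integral and $Y_1\in K_d$.

For such $Y_1$ and $Y'$ we have
$$g_y=\begin{pmatrix}\lambda&&&\\&-\lambda Y_1^{-1}&I&\\&&Y_1&\\&&Y'&I\end{pmatrix}k_1,\qquad k_1=\begin{pmatrix}1&&&\\&0&I&\\&I&\lambda Y_1^{-1}&\\&&-\lambda Y'Y_1^{-1}&I\end{pmatrix}\in K.$$
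Modulo $\pp$, the matrix $k_1$ just exchanges the two middle blocks, so $\nu(k_1\kappa)=\diag(I_c,\kappa')$. By \eqref{eq:Psi} and part (1), $\Psi(g_y\kappa)$ is $\omega_\TT(\lambda)\abs{\lambda}^{d\binom c2}$ times the term of $\pair{f(I)}{S_0}$ indexed by the reductions of $Y_1$ and $Y'$. Each residue class has volume $\abs{\YY(\FF)}^{-1}=q^{-d\binom c2}$, and the formula follows.
\end{proof}

\section{Gamma factors}\label{sec:gamma}

We now recall the finite and local Ginzburg--Kaplan factors, and prove Theorems \ref{thm:gamma} and \ref{thm:modified}. For a $c\times(k-2)c$ matrix $X$, put
$$\xi(X)=\begin{pmatrix}I_c&&\\&I_{(k-2)c}&\\&X&I_c\end{pmatrix},\qquad w=\begin{pmatrix}&I_{(k-1)c}\\I_c&\end{pmatrix}.$$

\subsection{Ginzburg--Kaplan gamma factors over finite fields}
Let $G=\GL_c(\FF)$. The Bessel--Speh function $\BB$ is the unique $W_f$ with $\BB(I)=1$ and $\BB(gu)=\psi(u)\BB(g)$ for $u\in N_{(c^k)}(\FF)$. Following \cite{CZ}, define a scalar $\Gamma=\Gamma^{\GK}(\pi\times\tau,\psi)$ by
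$$q^{\frac{(k-2)c^2}{2}}\sum_{h\in G}\BB(\diag(I,h)w)\,\pi(h)=\Gamma\cdot\mathrm{id}_\pi,$$
and put $\gamma^{\GK}(\pi\times\tau,\psi)=\omega_\pi(-1)^{k-1}\Gamma$. The zeta operators are
$$\ZZ(W)=\frac1{\abs{G}}\sum_{h\in G}W(\diag(h,I))\pi(h),\qquad \ZZ^*(W)=\frac1{\abs{G}}\sum_{h\in G}W^*(\diag(I,h))\pi(h),$$
where $W^*(g)=q^{-(k-2)c^2/2}\sum_XW(g\xi(X)w)$. Since $w^{-1}\xi(X)w$ lies in $N_{(c^k)}$ and in the kernel of $\psi$, we have $\ZZ^*(\BB)=\abs{G}^{-1}\Gamma\cdot\mathrm{id}_\pi$.

\subsection{Relation to level zero representations}
Fix $v\in\pi$ and $v^\vee\in\pi^\vee$. The function $\mu(h)=\pair{(\LL v)(h)}{v^\vee}$ is a matrix coefficient of $\Pi$, supported on $F^\times K_c$. Put $\eta=\frac{(k-2)c+1}{2}$. Kaplan's integrals for these data are
\begin{align*}
\ZZ(s,W)&=\int_{\GL_c(F)}\LL W(\diag(h,I))\,\mu(h)\abs{\det h}^{s-\eta}\dd h,\\
\ZZ^*(s,W)&=\int_{\GL_c(F)}\int\LL W\big(\diag(I,h)\xi(X)w\big)\,\mu(h)\abs{\det h}^{s-1+\eta}\dd X\dd h.
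\end{align*}
Here $K_c$ has volume $1$, and the matrices $X$ with entries in $\pp$ have volume $q^{-(k-2)c^2/2}$. By \cite[Appendix A]{CFK24} and \cite{Kap}, the integrals converge for $\re s\gg0$ and $\re s\ll0$, respectively, to rational functions of $q^{-s}$, and
\begin{equation}\label{eq:fe}
\ZZ^*(s,W)=\omega_\pi(-1)^{k-1}\gamma^{\GK}(s,\Pi\times\TT,\psi)\,\ZZ(s,W).
\end{equation}

\begin{lemma}\label{lem:dual}
As $\re s\to-\infty$, $\ZZ^*(s,W)$ tends to $\pair{\ZZ^*(W)v}{v^\vee}$. If $\pi\ncong\tau^\vee$, then $\ZZ^*(s,W)$ equals this value for all $s$.
\end{lemma}

\begin{proof}
Write $\xi(X)=u\diag(I_c,a_2,\dots,a_k)k_0$ with $u\in N_{(c^k)}(F)$ and $k_0\in K$. The matrix $a_k^{-1}(0,X,I_c)$ is primitive, so $a_k^{-1}$ is integral and $\abs{\det a_k}\ge1$. If the integrand is non-zero, Lemma \ref{lem:support} (1) gives
$$1\le\abs{\det a_2}\le\dots\le\abs{\det a_{k-1}}\le\abs{\det ha_k}.$$
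As $\prod_i\abs{\det a_i}=1$, we conclude that $a_k\in K_c$. Hence $X$ is integral and $\abs{\det h}\ge1$. Therefore
$$\ZZ^*(s,W)=\sum_{j\ge0}\omega_\Pi(\varpi)^{-j}q^{jc(s-1+\eta)}\pair{E_j(W^*)v}{v^\vee},$$
where $E_j(W)=\int_{K_c}\LL W(\diag(I,\varpi^{-j}h))\,\pi(\nu(h))\dd h$. This is a power series in $q^{cs}$. Its constant term is $\pair{\ZZ^*(W)v}{v^\vee}$ by Theorem \ref{thm:whittaker} (1), which proves the first claim.

Let $j\ge1$. Conjugation by $\diag(I,\varpi^{-j}h)$ carries $N_{((k-1)c,c)}(\oo)$ into $N_{(c^k)}\cap K^+$, so $E_j$ factors through the $N_{((k-1)c,c)}(\FF)$-coinvariants of $\Delta(\tau,c)$. Translating $W$ by $\diag(I,x)$ with $x\in G$ replaces $E_j(W)$ by $E_j(W)\pi(x)^{-1}$. So if $E_j\ne0$, the cuspidal representation $\pi^\vee$ lies in the cuspidal support of $\Delta(\tau,c)$, that is, $\pi^\vee\cong\tau$.
\end{proof}

\begin{proposition}\label{prop:limit}
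We have $\gamma^{\GK}(\pi\times\tau,\psi)=\lim_{\re s\to-\infty}\gamma^{\GK}(s,\Pi\times\TT,\psi)$. If $\pi\ncong\tau^\vee$, the local factor is constant.
\end{proposition}

\begin{proof}
As in \cite{Z}, take $W=\BB$ and $\pair{v}{v^\vee}=1$. For $h\in\GL_c(F)$ and $X\in\Mat_c(\oo)$,
$$\psi(\tr X)\,\LL\BB(\diag(h,I))=\LL\BB\big(\diag(h,I)n_1(X)\big)=\psi(\tr hX)\,\LL\BB(\diag(h,I)).$$
So $\LL\BB(\diag(h,I))=0$ unless $h\in K_c^+$, in which case it is $1$. Hence $\ZZ(s,\BB)=\abs{G}^{-1}$. Now apply \eqref{eq:fe} and Lemma \ref{lem:dual}.
\end{proof}

To identify the limit we quote the same results as \cite{Z}. Put $T=\omega_\Pi(\varpi)\omega_\TT(\varpi)q^{-cs}$.
\begin{enumerate}
\item[(a)] $\gamma^{\GK}(s,\Pi\times\TT,\psi)$ equals the factor $\gamma(s,\Pi\times\TT,\psi)$ of \cite{JPSS}. As explained in \cite[Section 4.2.1]{Z}, this follows from multiplicativity \cite[Theorem A.2]{CFK24} and the global integral \cite[Section 5.3]{Gin}, by the globalization argument of \cite[Section 6.7.1]{CFK22}.
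\item[(b)] If $\pi\ncong\tau^\vee$, then $\gamma(s,\Pi\times\TT,\psi)=\varepsilon_0(\pi\times\tau,\psi)$, where $\varepsilon_0$ is the tensor product factor of \cite{YZ21}. See the proof of Theorem 4.4 there.
\item[(c)] If $\pi\cong\tau^\vee$, then
$$\gamma(s,\Pi\times\TT,\psi)=\omega_\tau(-1)^{c-1}q^{-c/2}\,\frac{1-T}{T-q^{-c}},\qquad \varepsilon_0(\pi\times\tau,\psi)=-\omega_\tau(-1)^{c-1}q^{-c/2}.$$
The first formula is \cite[remark after Corollary 4.3]{Ye}, normalized as in \cite{Z}. The second is in the proof of \cite[Theorem 2.18]{Z23}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Part (1) is contained in Proposition \ref{prop:limit}. Parts (2) and (3) follow from that proposition and (a)--(c), since $T\to\infty$ as $\re s\to-\infty$.
\end{proof}

Finally, let $\pi=\tau^\vee$, so that $k=c$, and keep $d=c-1$. Define a functional on $\tau^\vee\otimes\tau\otimes\tau\otimes\Delta(\tau,d)$ by
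\begin{equation}\label{eq:S}
\pair{v\otimes v^\vee\otimes v'\otimes f'}{S}=\frac{\pair{v}{v'}\pair{v^\vee\otimes f'}{S_0}}{\abs{\GL_d(\FF)}\,\abs{\YY'(\FF)}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:modified}]
Write $\Sigma=\pair{v\otimes v^\vee\otimes f(I)}{S}$, and split $\ZZ(s,W)$ over the sets $\varpi^jK_c$. We apply Theorem \ref{thm:whittaker} to the translates of $f$ by $\diag(h,I)$ with $h\in G$. The terms with $j<0$ vanish, and $j=0$ gives $\pair{\ZZ(W)v}{v^\vee}$. Since $c\eta=d\binom c2$, the term with $j\ge1$ is
$$T^jq^{-d\binom c2}\frac1{\abs{G}}\sum_{h\in G}\pair{(\tau(h)\otimes\mathrm{id})f(I)}{S_0}\pair{v}{\tau(h^{-1})v^\vee}=T^jq^{-d\binom c2}\frac{\abs{\GL_d(\FF)}\abs{\YY'(\FF)}}{\dim\tau}\,\Sigma,$$
by \eqref{eq:schur}. The last fraction is $q^{c\binom d2}$, and $c\binom d2-d\binom c2=-\binom c2$. Hence
$$\ZZ(s,W)=\pair{\ZZ(W)v}{v^\vee}+q^{-\binom c2}\frac{T}{1-T}\,\Sigma.$$
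Let $\re s\to-\infty$ in \eqref{eq:fe}. By Lemma \ref{lem:dual} and Proposition \ref{prop:limit},
$$\pair{\ZZ^*(W)v}{v^\vee}=\Gamma\cdot\Big(\pair{\ZZ(W)v}{v^\vee}-q^{-\binom c2}\Sigma\Big).$$
Theorem \ref{thm:gamma} (2) says that $\Gamma=-q^{-c/2}$, so the coefficient of $\Sigma$ is $q^{-c^2/2}$.
\end{proof}

\appendix
\section{Schur orthogonality}

Let $\mathrm{sw}$ exchange the factors of $\tau\otimes\tau$. We used the identity
\begin{equation}\label{eq:schur}
\sum_{x\in\GL_k(\FF)}\tau(x^{-1})\otimes\tau(x)=\frac{\abs{\GL_k(\FF)}}{\dim\tau}\,\mathrm{sw}=q^{\binom k2}(Q-1)\,\mathrm{sw}.
\end{equation}
In a basis, the first equality is Schur's relation
$$\sum_x\tau(x^{-1})_{ab}\,\tau(x)_{a'b'}=\frac{\abs{\GL_k(\FF)}}{\dim\tau}\,\delta_{ab'}\delta_{ba'}.$$
The second follows from $\dim\tau=\prod_{j=1}^{k-1}(q^j-1)$, which holds for every irreducible cuspidal $\tau$ \cite{Gel}.

\end{document}
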